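\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Card}{Card}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TNS}{T_{\mathrm{NS}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

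\title{POINTS OF BOUNDED HEIGHT\\ ON HYPERSURFACES OF TORIC VARIETIES\\ BOUNDS POLYNOMIAL IN THE TOTAL DEGREE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Manin's conjecture, with Peyre's constant, for smooth hypersurfaces in many variables in smooth projective split toric varieties over $\QQ$ with arbitrary effective cone. The number of variables required is quadratic in the total degree, whereas it is exponential in Mignot's theorem. It is exponential only in the number of differences needed to make the equation linear in one block of variables. The remaining variables are treated by a determinant argument, which replaces Weyl differencing and the shrinking lemma.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective split toric variety over $\QQ$, of dimension $n$ and Picard rank $r$, with invariant prime divisors $D_1,\dots,D_N$, where $N=n+r$. It is the quotient of an open set $X_0\subset\Aff^N$ by the N\'eron--Severi torus $\TNS$. We write $\iota(X)$ for the codimension of $\Aff^N\setminus X_0$. This is the least size of a primitive collection, that is, of a minimal set of rays lying in no cone of the fan.

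Let $Y\subset X$ be a smooth hypersurface, given by a $\Pic(X)$-homogeneous polynomial $F\in\ZZ[x_1,\dots,x_N]$. We assume throughout that every monomial of $F$ has degree at least two. The anticanonical class of $Y$ is the restriction of $K=D_1+\dots+D_N-Y$. An adelic metric on $\omega_Y^{-1}$ gives a height $H$, and for $V\subset Y$ open we study
\[ \mathcal N_V(B)=\Card\{P\in V(\QQ)\mid H(P)\le B\}. \]

Let $\Lambda$ be the dual of the effective cone $\Eff(X)$, and let $\Gamma$ be the set of primitive integral generators of its extremal rays. The integers $\gamma\cdot Y$, for $\gamma\in\Gamma$, are the \emph{partial degrees} of $Y$. The \emph{total degree} $d$ is the largest value of $\sum_{k=1}^r\gamma_k\cdot Y$ for linearly independent $\gamma_1,\dots,\gamma_r\in\Gamma$. When $\Eff(X)$ is simplicial, $d$ is the sum of the partial degrees.

Call a sequence $\II=(I_1,\dots,I_j)$ of non-empty subsets of $\{1,\dots,N\}$, with $j\ge1$, \emph{admissible} if the derivatives $\partial_{i_1}\cdots\partial_{i_j}F$, for $i_l\in I_l$, involve only the variables $z=(x_i)_{i\notin I_1\cup\dots\cup I_j}$. For $h=(h_1,\dots,h_{j-1})$ with $h_l\in\Aff^{I_l}$, we then set
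\[ \Phi_i(h,z)=\partial_{h_1}\cdots\partial_{h_{j-1}}\partial_iF\quad(i\in I_j),\qquad V^*_\II=\{(h,z)\mid\forall i\in I_j,\ \Phi_i(h,z)=0\}, \]
\[ n_\II(F)=\codim V^*_\II. \]
Here $\partial_{h_l}$ is the derivative in the direction $h_l$. For example, suppose that $F$ has degree at most $j$ in the variables $y=(x_i)_{i\in I}$, and let $F_j$ be its part of degree $j$ in $y$. Then $\II=(I,\dots,I)$, of length $j$, is admissible. Restricting to the diagonal $h_1=\dots=h_{j-1}$ gives
\begin{equation}\label{diag}
n_\II(F)\ge\codim\{\nabla_yF_j=0\}.
\end{equation}
Our main result is the following.

\begin{thm}\label{main}
Suppose that $\iota(X)\ge4$. Suppose that for every $\gamma\in\Gamma$ there is an admissible sequence $\II=(I_1,\dots,I_j)$, with $\gamma\cdot D_i>0$ for all $i\in I_1\cup\dots\cup I_j$, such that
\begin{equation}\label{hyp}
n_\II(F)\ge9\,(2^{j-1}+r-1)\,d^2.
\end{equation}
Then there is a dense open set $V\subset Y$ such that, for every adelic metric,
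\[ \mathcal N_V(B)=(C+o(1))\,B(\log B)^{r-1}, \]
where $C$ is Peyre's constant. The points of $V(\QQ)$ are equidistributed for the Tamagawa measure, and $Y$ satisfies the Hasse principle and weak approximation.
\end{thm}

The length $j$ never exceeds the partial degree $\gamma\cdot Y$, and it can be far smaller. In the next two statements, condition \eqref{hyp} follows from smoothness.

\begin{cor}\label{corA}
Let $\delta$ be the largest partial degree. If $Y-D_i$ is ample for every $i$ and $\iota(X)\ge5(r+6)2^\delta d^2$, then the conclusions of Theorem \ref{main} hold.
\end{cor}

\begin{cor}\label{corB}
Let $X'$ be a smooth projective split toric variety of positive dimension, with Cox coordinates $x$, and let $A_1,\dots,A_m$ be big classes on $X'$. Let $X\to X'$ be the $\PP^m$-bundle with Cox coordinates $(x,y_0,\dots,y_m)$, where $\deg y_i=\deg y_0+A_i$. Suppose that $Y$ has degree $j$ on the fibres, and that $Y-D_i$ is ample for each $D_i$ pulled back from $X'$. If
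\[ \min(\iota(X'),m+1)\ge9\,(2^{j-1}+r)\,d^2, \]
then the conclusions of Theorem \ref{main} hold.
\end{cor}

Thus for the quadric bundles of this kind, and for any fixed degree on the fibres, the number of variables needed is $O(rd^2)$. The method also applies to some hypersurfaces of Picard rank one.

\begin{thm}\label{rankone}
Let $F=G(y)+F'(x,y)$ be a non-singular form of degree $d$. Suppose that $F'$ has degree $j<d$ in $y$, and that its part $F_j$ of degree $j$ in $y$ satisfies $\codim\{\nabla_yF_j=0\}\ge9\cdot2^jd^2$. Then the conclusions of Theorem \ref{main} hold for the hypersurface $F=0$ of $\PP^{N-1}$.
\end{thm}

This covers the general form $G(y)+F_0(x)+\sum_{i\le18d^2}y_iF_i(x)$ in $N\ge36d^2$ variables. That family leaves out only a proportion $O(d^6/N^2)$ of the monomials of degree $d$.

\medskip
The closest earlier result is due to Mignot \cite{M2}. It extends his work in Picard rank two \cite{M1} and Schindler's on biprojective space \cite{S1,S2}. He assumes that $\Pic(X)$ and $\Eff(X)$ are generated by $r$ of the $D_i$, that $\iota(X)\ge6$, and that $\omega_Y^{-1}$ is semi-ample. He also requires a family of codimensions attached to $F$ to be at least
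\[ r\,(6\cdot2^d+4)\,d\prod_{\gamma\in\Gamma}(3+10\,\gamma\cdot Y). \]
In our setting these hypotheses imply \eqref{hyp}; see Remark \ref{compare}.

The factor $2^d$ goes back to Birch \cite{Bi}, and it comes from differencing until the polynomial is multilinear. It is still present in the bound of Diao and Wurzinger \cite{DW}, and its analogue appears in the work of Flores Galiote and Yeon on weighted forms \cite{FY}. Diagonal equations, which allow other methods, are treated in \cite{BB,PS}. Over function fields with large constant field, Hase-Liu \cite{HL} obtained a quadratic bound for all smooth hypersurfaces of projective space by cohomological methods.

\begin{rem}
We do not remove the factor $2^j$. In particular, we obtain nothing new for a general hypersurface of $\PP^n$. Moreover, Mignot gives the error term $O(B(\log B)^{r-2})$ for one explicit height, whereas we treat all heights and give no rate.
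\end{rem}

Section 2 contains the geometry and the description of heights. In Section 3 we bound the number of small solutions of a system of polynomial inequalities modulo one, uniformly in the terms of lower degree. This is a version in several variables of the theorems of Konyagin--Steger \cite{KS} and Coppersmith \cite{Co} on small roots of congruences, and the proof uses the determinant method of Bombieri and Pila \cite{BP}. In Section 4 we deduce a Weyl inequality valid for boxes of all shapes. The removal of loci where a fibre dimension jumps is borrowed from \cite{S2,M2}, and dilations are used to alter the frequency in a related way in \cite{DW}. Section 5 applies the circle method and proves equidistribution for all heights at once, in the spirit of Peyre \cite{Pe2}. Section 6 integrates this statement over $\Lambda$; for toric varieties, such a passage is made by Bongiorno \cite{Bo}. Section 7 identifies the constant and proves the remaining statements.

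\section{Preliminaries}

\subsection{Notation and first properties}

We write $e(t)=\exp(2\pi it)$, and $\|t\|$ for the distance from $t$ to $\ZZ$. The empty set has codimension $+\infty$. A \emph{cone} is a closed subset of an affine space defined by polynomials that are homogeneous for some positive weights. An integral point in the interior of $\Lambda$ gives such weights to the $x_i$. A coordinate of $h_l$ always has the weights of the corresponding $x_i$. We use three standard facts.
\begin{enumerate}
\item[(a)] Every component of a cone contains the origin. Hence codimension is subadditive under intersection of non-empty cones with the same weights. Also, the intersection of a cone with a graded linear subspace has, in that subspace, at most the original codimension.
\item[(b)] In an algebraic family of cones the dimension is upper semicontinuous. This is Chevalley's theorem applied along the zero section.
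\item[(c)] Suppose that a closed set has codimension at least $\lambda$ and is defined by polynomials of bounded degree. In a box whose sides are at least $L\ge1$, it contains a proportion $O(L^{-\lambda})$ of the integer points. To see this, cut the box into cubes and use \cite[Theorem 3.1]{Br}.
\end{enumerate}
Since $F$ has no linear term, each $V^*_\II$ is a non-empty cone. Let $\pi:Y_0\to Y$ be the $\TNS$-torsor $Y_0=\{F=0\}\cap X_0$. The smoothness of $Y$ means that $\nabla F$ does not vanish on $Y_0$.

\begin{lemma}\label{geom}
Under the hypotheses of Theorem \ref{main}:
\begin{enumerate}
\item all partial degrees are positive, $d\ge\max(r,2)$, and $K$ is interior to $\Eff(X)$;
\item the cone $\{\nabla F=0\}$ has codimension $\sigma\ge9$;
\item $Y$ is geometrically integral, $H^1(Y,\OO)=H^2(Y,\OO)=0$, and restriction identifies $\Pic(X)$ with $\Pic(\bar Y)$ and $\Eff(X)$ with $\Eff(\bar Y)$.
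\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma$, with its sequence $\II$. Some $\Phi_i$ is non-zero, so $\gamma\cdot Y\ge j$. This gives $d\ge r$. If $r=1$, then $X=\PP^n$ and $d\ge2$. As $V^*_\II$ is defined by $|I_j|$ equations, we have $|I_j|\ge n_\II(F)>d$. Hence $\gamma\cdot K\ge|I_j|-d>0$.

For the second point, let $G$ be weighted homogeneous without linear term, and let $S$ be a component of its critical locus, of codimension $c$. The polynomial $\partial_hG(x)$ in $(x,h)$ is critical along the tangent bundle of the smooth part of $S$, which has codimension $2c$. By (a), its critical locus still has codimension at most $2c$ when $h$ is restricted to a coordinate subspace. After $j$ such steps, we find that the critical locus of
\[ \partial_{h_1}\cdots\partial_{h_j}F=\sum_{i\in I_j}h_{j,i}\Phi_i \]
has codimension at most $2^j\sigma$. All the $\Phi_i$ vanish on this locus. Therefore $\sigma\ge2^{-j}n_\II(F)\ge18$.

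For the third point, put $A=\bar\QQ[x]/(F)$. This complete intersection is regular in codimension $3$, so its local rings are factorial \cite[XI, Corollaire 3.14]{SGA}. Being positively graded, $A$ is then factorial \cite[Corollary 10.3]{Fo}. The polynomial $F$ vanishes on no coordinate subspace of codimension $4$, since an expression $F=\sum_{l=1}^4x_{i_l}G_l$ would give $\sigma\le8$. So the complement of $\bar Y_0$ has codimension at least $4$ in $\Spec A$.

It follows that $\bar Y_0$ has ring of functions $A$, only constant units, and trivial Picard group. Hence $\Pic(\bar Y)$ is the character group $\Pic(X)$ of $\TNS$, and the spaces of sections are the graded pieces of $A$. This identifies the effective cones. As $A$ is Cohen--Macaulay, $H^i(\bar Y_0,\OO)=0$ for $i=1,2$, and $H^i(\bar Y,\OO)$ is a direct summand of this group.
\end{proof}

\subsection{Heights and measures}\label{heights}

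We recall the description of heights on the torsor; see \cite{Pe1,Sa}. The set $X_0(\ZZ_p)$ consists of those $x\in\ZZ_p^N$ for which no primitive collection has all its coordinates divisible by $p$. The zeros of $F$ in this set form $Y_0(\ZZ_p)$. Every point of $Y(\QQ)$ has exactly $2^r$ lifts to $Y_0(\ZZ)$.

The Leray form $dx_1\cdots dx_N/dF$ defines a measure $\mu_v$ on $Y_0(\QQ_v)$ at each place $v$. Together with the invariant form $\prod dt_k/t_k$ of $\TNS$, it also trivialises $\pi^*\omega_Y^{-1}$. Let $h_v(x)^{-1}$ be the norm of the trivialising section at $x$. Then $h_v$ is continuous and positive, and $h_p=1$ on $Y_0(\ZZ_p)$ for almost all $p$. We have
\[ h_v(t\cdot x)=|t^K|_v\,h_v(x),\qquad H(\pi(x))=\prod_vh_v(x). \]
Peyre's local measure $\omega_v$ on $Y(\QQ_v)$ is the quotient of the invariant measure $\mu_v/h_v$ by the Haar measure $\prod dt_k/|t_k|_v$.

We write $du$ for the Lebesgue measure on $\Pic(X)^\vee_\RR$ normalised by the lattice. For $u$ in this space and $x\in\RR^N$, we put $e^u\cdot x=(e^{u\cdot D_i}x_i)_i$.

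\section{First step}

\subsection{Small solutions of inequalities modulo one}

\begin{prop}\label{det}
Let $G_1,\dots,G_m\in\ZZ[t_1,\dots,t_c]$ be forms of degrees $e_i\in\{1,\dots,d\}$, with no common zero in $\CC^c\setminus\{0\}$. Let $L\ge1$, and let $|\alpha-a/q|\le q^{-2}$ with $a$ and $q$ coprime. Suppose that $|G_i|\le q/L$ on $[0,L]^c$ for every $i$. Then, for all real polynomials $g_i$ with $\deg g_i<e_i$,
\[ \Card\Big\{t\in\ZZ^c\cap[1,L]^c\ \Big|\ \forall i,\ \|\alpha G_i(t)+g_i(t)\|\le\frac1{qL}\Big\}\ll_{c,m,d}1. \]
\end{prop}

\begin{proof}
We may assume that $L\ge9$. To each solution $t$ we attach integers $y_i$ with $|y_i-\alpha G_i(t)-g_i(t)|\le1/(qL)$. We grade the ring $\QQ[t,y]$ by $\deg t_l=1$ and $\deg y_i=e_i$.

Choose integers $a',q'$ with $aq'-a'q=1$ and $1\le q'\le q$, so that $|q'\alpha-a'|\le2/q$. Put
\[ s_i=qy_i-aG_i,\qquad s_i'=q'y_i-a'G_i,\qquad\tilde s_i=s_i-qg_i,\qquad\tilde s_i'=s_i'-q'g_i. \]
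We have $\tilde s_i=q(y_i-\alpha G_i-g_i)+(q\alpha-a)G_i$, and similarly for $\tilde s'_i$. So at every solution
\begin{equation}\label{small}
|\tilde s_i|,\ |\tilde s_i'|\le3/L\le L^{-1/2}.
\end{equation}

The ideal $(G_1,\dots,G_m)$ of $\QQ[t]$ contains a regular sequence of $c$ forms of degree $d$. It therefore contains every monomial of degree greater than $k_0=cd$. By induction on the degree, $\QQ[t]$ is generated over $\QQ[G_1,\dots,G_m]$ by the monomials of degree at most $k_0$. Moreover, $y_i$ and $G_i$ are linear combinations of $s_i$ and $s_i'$. Hence the part of degree $k$ of $\QQ[t,y]$ is spanned by \emph{products} $f$ of a monomial in $t$ of degree at most $k_0$ and of at least $(k-k_0)/d$ factors $s_i$ or $s_i'$.

For such a product, let $\tilde f$ be obtained by replacing each $s_i,s_i'$ by $\tilde s_i,\tilde s_i'$. Then $f$ has integer coefficients and $f-\tilde f$ has degree less than $k$. By \eqref{small}, at every solution
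\begin{equation}\label{prod}
|\tilde f|\le L^{k_0-(k-k_0)/(2d)}=L^{(k_1-k)/(2d)},\qquad k_1=(2d+1)k_0.
\end{equation}

Let $\nu$ be twice the dimension of the space of polynomials in $t,y$ of degree at most $2k_1+2$. It is bounded in terms of $c,m,d$. Suppose that there is a set $\mathcal A$ of $\nu$ solutions. Let $E_k\subset\RR^{\mathcal A}$ be the space of restrictions of real polynomials of degree at most $k$, with $E_{-1}=0$. For each $k$, choose products of degree $k$ giving a basis of $E_k/E_{k-1}$. Since $E_k=\RR^{\mathcal A}$ for large $k$, we obtain a basis $f_1,\dots,f_\nu$ of $\RR^{\mathcal A}$. At least half of its members have degree greater than $2k_1+2$, so
\[ \sum_{l=1}^\nu(\deg f_l-k_1)\ge\nu. \]

The determinant of the values of the $f_l$ on $\mathcal A$ is a non-zero integer. On $\mathcal A$, the difference $f_l-\tilde f_l$ is a combination of basis elements of smaller degree. So the determinant is unchanged when every $f_l$ is replaced by $\tilde f_l$. Now \eqref{prod} gives $1\le\nu!\,L^{-\nu/(2d)}$, whence $L\le\nu^{2d}$. Thus either there are fewer than $\nu$ solutions, or there are at most $L^c\le\nu^{2dc}$.
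\end{proof}

\subsection{Choice of a multiplier}

To apply Proposition \ref{det} we need a rational approximation whose denominator lies in a given range. We obtain one by multiplying $\alpha$ by a suitable integer.

\begin{lemma}\label{mult}
Let $Q\ge1$ and $Q_1=2^{d+2}Q^2$. Let $\mathcal M$ be a finite set of positive integers containing $1$, whose consecutive elements have ratio at most $2^d$. Suppose that $\|q\alpha\|\ge1/\max\mathcal M$ for $1\le q<Q$. Then there are $b\in\mathcal M$ and coprime $a,q$ such that $Q\le q\le Q_1$ and $|b\alpha-a/q|\le q^{-2}$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem, it is enough to find $b\in\mathcal M$ with $\|qb\alpha\|>1/Q_1$ for $1\le q<Q$. If $b=1$ fails, there is $q_0<Q$ with $\varepsilon=\|q_0\alpha\|\le1/Q_1$. Then $1\le1/(2Q\varepsilon)\le\max\mathcal M$, so some $b\in\mathcal M$ satisfies
\[ \frac{2^{-d}}{2Q}\le b\varepsilon\le\frac1{2Q}. \]
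For $1\le q<Q$ we get $q_0\|qb\alpha\|\ge\|qbq_0\alpha\|=qb\varepsilon\ge2^{-d-1}/Q$. Hence $\|qb\alpha\|>1/Q_1$.
\end{proof}

\section{Second step}

In this section $F$ is any integral polynomial that is homogeneous of degree $(d_1,\dots,d_r)$ for weights $a_i=(a_{i,1},\dots,a_{i,r})\in\NN^r\setminus\{0\}$. We assume that $d_k\ge1$, that $\sum d_k\le d$ and that $d\ge2$. We fix an admissible sequence $\II=(I_1,\dots,I_j)$ such that $a_{i,1}\ge1$ on each $I_l$. For an integer $A\ge1$, we put
\[ \lambda=3Ad^2,\qquad\lambda_s=(2^{j-1}+s-1)\lambda\quad(1\le s\le r), \]
and we assume that $n_\II(F)\ge\lambda_r$.

\subsection{An open set}

Let $J_s=\{i\mid a_{i,1}=\dots=a_{i,s}=0\}$. Then $J_1\supset\dots\supset J_r=\emptyset$, and these sets meet no $I_l$. For $\xi\in\CC^{J_s}$, let $V^*_\xi$ be the fibre of $V^*_\II$ above $x_{J_s}=\xi$. It is a cone for the weights $a_{i,1}+\dots+a_{i,s}$. By (b), the set
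\[ Z_s=\{\xi\in\CC^{J_s}\mid\codim V^*_\xi<\lambda_s\} \]
is closed. By hypothesis $Z_r=\emptyset$. We define
\[ U_0=\{x\in\Aff^N\mid\forall s,\ x_{J_s}\notin Z_s\}. \]
This open set is defined over $\QQ$ and is stable under the torus.

\begin{lemma}\label{fibres}
Let $s'<s$ and $\xi\in\CC^{J_s}\setminus Z_s$. The fibre of $Z_{s'}$ above $\xi$ has codimension greater than $\lambda$. In particular, taking $s=r$, so has the complement of $U_0$.
\end{lemma}

\begin{proof}
If this fibre has finite codimension $c$, the part of $V^*_\xi$ above it has codimension less than $c+\lambda_{s'}$. Hence $\lambda_s<c+\lambda_{s'}$.
\end{proof}

\subsection{A Weyl inequality}

For real numbers $P_1\ge\dots\ge P_r\ge1$, put
\[ T_i=\prod_kP_k^{a_{i,k}},\qquad\VV=\prod_iT_i,\qquad M=\prod_kP_k^{d_k},\qquad R(\alpha)=\min_{q\ge1}\max(q,M\|q\alpha\|). \]
Dirichlet's theorem gives $R(\alpha)\le M^{1/2}$. For $w\in C_c^\infty(\RR^N)$ and $\theta\in\RR^N$, let
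\[ S(\alpha,\theta)=\sum_{x\in\ZZ^N\cap U_0}w\Big(\frac{x_1}{T_1},\dots,\frac{x_N}{T_N}\Big)\,e(\alpha F(x)+\theta\cdot x). \]

\begin{prop}\label{weyl}
Let $W\le R(\alpha)^{4/5}$ be a positive integer and let $\theta\in W^{-1}\ZZ^N$. Then
\[ S(\alpha,\theta)\ll\VV\,R(\alpha)^{-A}. \]
The constant does not depend on $P_1,\dots,P_r$, $\alpha$, $W$ or $\theta$.
\end{prop}

\begin{proof}
We may assume that $R=R(\alpha)$ is large. Put $L=R^{1/(3d^2)}$, so that $L^\lambda=R^A$. We have $P_1\ge M^{1/d}\ge R^{2/d}=L^{6d}$.

\medskip\noindent\emph{Fixing the short variables.}
Let $s$ be the largest index with $P_s\ge L$. Writing $|a_i|=\sum_ka_{i,k}$, we have $T_i\le L^{|a_i|}$ for $i\in J_s$, and $T_i\ge L$ for $i\notin J_s$. Fix $\xi=x_{J_s}$ occurring in the sum; in particular $\xi\notin Z_s$. From now on, $\langle\cdot\rangle$ denotes a sum over some variables, divided by the product of their sizes $T_i$.

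The conditions defining $U_0$ with index at least $s$ involve only $\xi$. By Lemma \ref{fibres} and (c), the other conditions remove a proportion $O(L^{-\lambda})$ of the remaining variables. Let $\Sigma$ be the normalised sum over these variables, without the condition $x\in U_0$. It suffices to show that $\Sigma\ll L^{-\lambda}$.

\medskip\noindent\emph{Differencing.}
If $f$ is supported in a box with sides $O(T_i)$, the Cauchy--Schwarz inequality in the variables outside $I_l$ gives
\[ |\langle f\rangle_x|^2\ll\big\langle\,|\langle f(x+h_l)\overline{f(x)}\rangle_x|\,\big\rangle_{h_l},\qquad h_l\in\ZZ^{I_l},\ h_{l,i}\ll T_i. \]
We apply this for $l=1,\dots,j-1$. Since $\II$ is admissible, the iterated difference of $F$ has derivative $\Phi_i(h,z)$ with respect to $x_i$, for $i\in I_j$. So the phase is linear in these $x_i$. The weight is a function of the $x_i/T_i$ with bounded support and bounded derivatives. Poisson summation now gives, for every fixed $E\ge2$,
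\begin{equation}\label{diff}
|\Sigma|^{2^{j-1}}\ll\Big\langle\prod_{i\in I_j}\big(1+T_i\|\alpha\Phi_i(\xi,v)+\theta_i'\|\big)^{-E}\Big\rangle_v.
\end{equation}
Here $\theta'=\theta$ if $j=1$, and $\theta'=0$ otherwise. The vector $v$ collects $h$ and the coordinates of $z$ outside $J_s$. Each coordinate $v_l$ has a weight $a_l$ and a size $T_l$, and it runs over $v_l\ll T_l$. The polynomial $\Phi_i$ is homogeneous of degree $(d_k-a_{i,k})_k$.

\medskip\noindent\emph{Case 1: some $\Phi_i(\xi,\cdot)$ is a non-zero constant $\varphi$.}
Then $d_k=a_{i,k}$ for $k\le s$. So $\varphi\ll L^d$ and $T_i\ge ML^{-d}$, where $L^d\le R^{1/6}$. As $W|\varphi|\ll R^{29/30}$, the definition of $R$ gives $\|W\varphi\alpha\|\ge R/M$. Therefore
\[ T_i\|\alpha\varphi+\theta_i'\|\ge\frac{T_i\|W\varphi\alpha\|}W\ge\frac R{WL^d}\ge R^{1/30}. \]
We conclude by taking $E$ large in \eqref{diff}.

\medskip\noindent\emph{Case 2: no $\Phi_i(\xi,\cdot)$ is a non-zero constant.}
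We discard the indices $i$ for which $\Phi_i(\xi,\cdot)$ vanishes identically. For the others, $e_i=\sum_{k\le s}(d_k-a_{i,k})$ lies between $1$ and $d$. Put $c=\lambda_1=2^{j-1}\lambda$. We claim that, uniformly in real numbers $\beta_i$, the set $\mathcal E$ of vectors $v$ in our range such that
\begin{equation}\label{system}
\forall i,\quad\|\alpha\Phi_i(\xi,v)-\beta_i\|\le1/T_i
\end{equation}
satisfies
\begin{equation}\label{claim}
\Card\mathcal E\ll L^{-c}\prod_lT_l.
\end{equation}
This is enough. Indeed, take $E=2$ and sort the $v$ in \eqref{diff} according to the systems \eqref{system} with $\beta_i=k_i/T_i-\theta'_i$ and $k_i\in\ZZ$. We obtain
\[ |\Sigma|^{2^{j-1}}\ll L^{-c}\sum_{(k_i)}\prod_i(1+|k_i|)^{-2}\ll L^{-c}. \]

\medskip\noindent\emph{A polynomial map avoiding $V^*_\xi$.}
Consider the vector space of maps $\psi=(\psi_l)$, where $\psi_l$ is a form of degree $a_{l,1}+\dots+a_{l,s}\ge1$ in $t=(t_1,\dots,t_c)$. For fixed $t\ne0$, the linear map $\psi\mapsto\psi(t)$ is surjective. Since $\codim V^*_\xi\ge c$, the pairs $([t],\psi)$ with $\psi(t)\in V^*_\xi$ form a closed set of codimension at least $c$. As $[t]$ varies in $\PP^{c-1}$, this set does not dominate the space of maps. So there is a $\psi$ with integer coefficients for which the forms
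\[ G_i(t)=\Phi_i(\xi,\psi(t)), \]
of degrees $e_i$, have no common zero in $\PP^{c-1}$. For fixed $\psi$ this is an open condition on $\xi$. By Noetherianity, we can take $\psi$ from a finite list that does not depend on $\xi$.

On $[0,L]^c$, each argument of $\Phi_i$ of weight $a$ is then $O(L^{|a|})$. Hence $G_i\ll L^{d-1}$. We fix $Q\asymp L^d$ such that $|G_i|\le Q/L$ on this cube, and we put
\[ Q_1=2^{d+2}Q^2,\qquad\eta=\frac1{Q_1L}\asymp L^{-2d-1}. \]

\medskip\noindent\emph{Dilation.}
Let $\mathcal M$ be the set of products $\prod_{k\le s}m_k^{d_k}$ of positive integers with
\[ m_1\le\eta P_1,\qquad m_k\le P_k/L\quad(2\le k\le s). \]
It contains $1$, because $P_1\ge L^{6d}$. Increasing the $m_k$ by one unit at a time, we see that its consecutive elements have ratio at most $2^d$. Since $\eta\le1/L$, and $P_k<L$ for $k>s$,
\[ \max\mathcal M\gg M\eta^d\gg ML^{-2d^2-d}. \]
As $d\ge2$, we have $\max\mathcal M\ge M/R$ and $Q<R$ for large $R$. For $1\le q<Q$ it follows that $\|q\alpha\|\ge R/M\ge1/\max\mathcal M$. By Lemma \ref{mult}, there are $b=\prod m_k^{d_k}\in\mathcal M$ and coprime $a,q$ with $Q\le q\le Q_1$ and $|b\alpha-a/q|\le q^{-2}$.

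Write $m^{a_l}=\prod_{k\le s}m_k^{a_{l,k}}$ and $m\cdot\psi=(m^{a_l}\psi_l)_l$. For any integer vector $v_0$, homogeneity gives
\[ m^{a_i}\,\Phi_i\big(\xi,v_0+m\cdot\psi(t)\big)=b\,G_i(t)+(\text{terms of degree less than $e_i$ in $t$}). \]
Suppose that $v_0+m\cdot\psi(t)$ satisfies \eqref{system}. Multiplying the $i$-th inequality by $m^{a_i}$, and using $a_{i,1}\ge1$, we obtain
\[ \|b\alpha\,G_i(t)+g_i(t)\|\le\frac{m^{a_i}}{T_i}\le\frac{m_1}{P_1}\le\eta\le\frac1{qL}, \]
where $\deg g_i<e_i$. By Proposition \ref{det}, for each $v_0$ this holds for only $O(1)$ vectors $t\in\ZZ^c\cap[1,L]^c$.

Finally, $m_kL\le P_k$ for $k\le s$, so $m^{a_l}\psi_l(t)\ll T_l$ for these $t$. Thus $(v,t)\mapsto v-m\cdot\psi(t)$ sends $\mathcal E\times(\ZZ^c\cap[1,L]^c)$ into a box with sides $O(T_l)$, and its fibres have $O(1)$ elements. This proves \eqref{claim}.
\end{proof}

\section{Third step}

We return to the setting of Theorem \ref{main}. Each ordered basis $(\gamma_1,\dots,\gamma_r)$ taken from $\Gamma$ puts us in the situation of Section 4, with
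\[ a_{i,k}=\gamma_k\cdot D_i,\qquad d_k=\gamma_k\cdot Y,\qquad A=3, \]
and with the sequence $\II$ attached to $\gamma_1$. Let $U$ be the intersection of the finitely many sets $U_0$ so obtained and of $\{x_1\cdots x_N\ne0\}$. We put $V=\pi(U\cap Y_0)$. This is a dense open subset of $Y$ by Lemmas \ref{geom} and \ref{fibres}, and $\pi^{-1}(V)=U\cap Y_0$.

By Carath\'eodory's theorem, every $u\in\Lambda$ can be written $u=\sum_k(\log P_k)\gamma_k$, for one of these bases, with $P_1\ge\dots\ge P_r\ge1$. We choose such an expression for each $u$. Then $T_i=e^{u\cdot D_i}$ and $\VV/M=e^{u\cdot K}$. We write $u\to\infty$ to mean that $\min_iT_i\to\infty$.

For $w\in C_c^\infty(\RR^N)$ and a periodic function $f$ on $\ZZ^N$, put
\[ S_f(\alpha)=\sum_{x\in\ZZ^N\cap U_0}w(e^{-u}\cdot x)f(x)e(\alpha F(x)), \]
\[ N_u(w,f)=e^{-u\cdot K}\sum_{\substack{x\in\ZZ^N\cap U_0\\F(x)=0}}w(e^{-u}\cdot x)f(x)=\frac M\VV\int_0^1S_f(\alpha)\,d\alpha. \]

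\subsection{The minor arcs}

Expanding $f$ in additive characters and using Proposition \ref{weyl}, we get
\begin{equation}\label{Sf}
S_f(\alpha)\ll_{w,f}\VV R(\alpha)^{-3}.
\end{equation}
This holds for all $\alpha$, since it is trivial when $R(\alpha)$ is bounded. The set of $\alpha\in\RR/\ZZ$ with $R(\alpha)\le R_0$ has measure at most $2R_0^2/M$. So for $R_0\ge1$,
\begin{equation}\label{minor}
\int_{R(\alpha)>R_0}R(\alpha)^{-3}\,d\alpha\ll\frac1{MR_0}.
\end{equation}
For a prime $p$ and a set $J$ of four indices, let $f_{p,J}$ be the indicator of the condition that $p\mid x_i$ for all $i\in J$.

\begin{lemma}\label{upper}
Uniformly for $u\in\Lambda$, we have $N_u(w,f)\ll_{w,f}1$. If $w\ge0$, the points of $U$ contribute $O_w(p^{-5/4})$ to $N_u(w,f_{p,J})$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{Sf} and \eqref{minor}. The points of $U$ have non-zero coordinates, so for the second we may assume that $p\ll T_i$ for $i\in J$. Then $S_{f_{p,J}}(\alpha)\ll\VV p^{-4}$ trivially. As $f_{p,J}$ is an average of characters modulo $p$, the bound \eqref{Sf} holds uniformly in $p$ when $R(\alpha)\ge p^{5/4}$. Hence $N_u(w,f_{p,J})\ll p^{-4}p^{5/2}+p^{-5/4}$.
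\end{proof}

\subsection{The major arcs}

Let $s_f(a/q)$ be the mean value of $f(x)e(aF(x)/q)$ on $\ZZ^N$, and put $I_w(\beta)=\int w(x)e(\beta F(x))\,dx$. Fix a reduced fraction $a/q$. The complement of $U_0$ is negligible by (c). So as $u\to\infty$, Riemann sums give
\begin{equation}\label{riemann}
\VV^{-1}S_f(a/q+\beta/M)\longrightarrow s_f(a/q)I_w(\beta),
\end{equation}
uniformly for bounded $\beta$. For fixed $\beta$ and large $M$ we have $R(a/q+\beta/M)=q\max(1,|\beta|)$. We pass to the limit in \eqref{Sf}, first with $\beta=0$ and $\int w\ne0$, and then with $q=1$ and $f=1$. This gives
\begin{equation}\label{local}
s_f(a/q)\ll_fq^{-3},\qquad I_w(\beta)\ll_w(1+|\beta|)^{-3}.
\end{equation}
For $f=f_{p,J}$, the first bound is uniform in $p$ when $q\ge p^{5/4}$.

For fixed $R_0$ and large $M$, the set $R(\alpha)\le R_0$ is the disjoint union of the arcs $q\le R_0$, $|\beta|\le R_0/q$. We use \eqref{riemann} on these arcs and \eqref{minor} elsewhere, and let $R_0\to\infty$. We find that, as $u\to\infty$,
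\begin{equation}\label{HL}
N_u(w,f)\longrightarrow\mathfrak S(f)\mathfrak J(w),\qquad\mathfrak S(f)=\sum_{a/q\in\QQ/\ZZ}s_f(a/q),\quad\mathfrak J(w)=\int_\RR I_w(\beta)\,d\beta.
\end{equation}
The series and the integral converge absolutely by \eqref{local}.

By Fourier inversion, $\mathfrak J(w)$ is the density at $0$ of the image of $w\,dx$ under $F$. If $w$ is supported in $X_0(\RR)$, the smoothness of $Y_0$ then gives $\mathfrak J(w)=\int w\,d\mu_\infty$.

Suppose that $f=\prod_pf_p$, with $f_p$ locally constant on $\ZZ_p^N$ and equal to $1$ for almost all $p$. The Chinese remainder theorem gives $\mathfrak S(f)=\prod_p\sigma_p(f_p)$, where
\[ \sigma_p(f_p)=\sum_{k\ge0}\ \sum_{a\in(\ZZ/p^k\ZZ)^*}s_{f_p}(a/p^k)=\lim_{k\to\infty}p^k\int_{F(x)\equiv0\ (p^k)}f_p(x)\,dx. \]
If $f_p$ is supported in $X_0(\ZZ_p)$, Hensel's lemma gives $\sigma_p(f_p)=\int f_p\,d\mu_p$.

By \eqref{local} we have $\sigma_p(1)=1+O(p^{-2})$. Using the trivial bound $p^{-4}$ for $k\le1$, we also have $\sigma_p(f_{p,J})\ll p^{-3}$. Since $\iota(X)\ge4$, the supports of the $f_{p,J}$ cover $\ZZ_p^N\setminus X_0(\ZZ_p)$. Therefore
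\begin{equation}\label{euler}
\mu_p(Y_0(\ZZ_p))=1+O(p^{-2}).
\end{equation}

\subsection{Equidistribution on the torsor}

By \eqref{euler}, the product $\mu=\prod_v\mu_v$ is a well-defined measure on
\[ \Omega=Y_0(\RR)\times\prod_pY_0(\ZZ_p). \]
For $u\in\Lambda$, consider the measure on $\Omega$ given by
\[ \nu_u=e^{-u\cdot K}\sum_{x\in Y_0(\ZZ)\cap U}\delta_{(e^{-u}\cdot x,\ x)}. \]

\begin{prop}\label{equi}
On each compact subset of $\Omega$, the mass of $\nu_u$ is bounded uniformly for $u\in\Lambda$. As $u\to\infty$, the measures $\nu_u$ converge vaguely to $\mu$.
\end{prop}

\begin{proof}
The first statement follows from Lemma \ref{upper}. It therefore suffices to test convergence on functions $g=w\prod_{p\in S}f_p$. Here $S$ is finite, $w\ge0$ lies in $C_c^\infty(X_0(\RR))$, and each $f_p\ge0$ is locally constant with support in $X_0(\ZZ_p)$.

For such $w$, we may replace $U_0$ by $U$ in \eqref{HL}. Indeed, the complement of $U$ is stable under the torus, and it meets $Y_0(\RR)$ in a closed set of $\mu_\infty$-measure zero. Its contribution is thus $O_f(N_u(w',1))$, for a smooth $w'\ge0$ with $\mathfrak J(w')$ as small as we please.

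Take $p_0>\max S$. For $p\le p_0$ outside $S$, let $f_p$ be the indicator of $X_0(\ZZ_p)$, and put $f=\prod_{p\le p_0}f_p$. A point of $U$ counted by $N_u(w,f)$ but not by $\nu_u(g)$ lies in the support of some $f_{p,J}$ with $p>p_0$. So Lemma \ref{upper} gives
\[ \nu_u(g)=\mathfrak S(f)\mathfrak J(w)+O(p_0^{-1/4})+o(1)\qquad(u\to\infty). \]
As $p_0\to\infty$, the first term tends to $\mu(g)$.
\end{proof}

\section{Fourth step}

Let $Y(\Aff_\QQ)=\prod_vY(\QQ_v)$. We put
\[ \alpha(Y)=\frac1{(r-1)!}\int_\Lambda e^{-u\cdot K}\,du,\qquad\tau=\omega_\infty\times\prod_p\Big(1-\frac1p\Big)^r\omega_p. \]
The integral converges by Lemma \ref{geom}. The product converges by \eqref{euler} and formula \eqref{fibrevol} below.

\begin{prop}\label{sum}
For every continuous function $\phi$ on $Y(\Aff_\QQ)$,
\[ \lim_{B\to\infty}\frac1{B(\log B)^{r-1}}\sum_{\substack{P\in V(\QQ)\\H(P)\le B}}\phi(P)=\alpha(Y)\int\phi\,d\tau. \]
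\end{prop}

\begin{proof}
Since $X(\RR)$ is compact, there is $w_0\ge0$ in $C_c^\infty(X_0(\RR))$ that vanishes identically on no orbit $\{e^u\cdot x\}$. Dividing by its integral along orbits, we obtain $w\in C_c^\infty(X_0(\RR))$ with
\begin{equation}\label{partition}
\int w(e^{-u}\cdot x)\,du=1\qquad(x\in X_0(\RR)).
\end{equation}
Replace $w(x)$ by $w(e^{u_0}\cdot x)$, with $u_0$ deep inside $\Lambda$. We may then assume that $w$ is supported in $[-1,1]^N$. If $x\in\ZZ^N\cap U$ and $w(e^{-u}\cdot x)\ne0$, then $e^{u\cdot D_i}\ge|x_i|\ge1$ for all $i$, so $u\in\Lambda$.

We view $w$, $\phi$ and $h=\prod_vh_v$ as continuous functions on $\Omega$. For $x\in Y_0(\ZZ)$ we have $H(\pi(x))=e^{u\cdot K}h(e^{-u}\cdot x,x)$. By \eqref{partition}, the sum in the statement equals
\[ 2^{-r}\int_\Lambda e^{u\cdot K}\,\nu_u\big(w\phi\,\mathbf 1_{h\le Be^{-u\cdot K}}\big)\,du. \]
Write $u=\ell u'$ with $u'\cdot K=1$. On $\Lambda$ we have $du=\alpha(Y)\ell^{r-1}d\ell\,d\rho(u')$, where $\rho$ is a probability measure. With $\ell=\log B-s$, the quotient in the statement becomes
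\[ 2^{-r}\alpha(Y)\int_{-\infty}^{\log B}e^{-s}\Big(1-\frac s{\log B}\Big)^{r-1}\int\nu_{(\log B-s)u'}\big(w\phi\,\mathbf 1_{h\le e^s}\big)\,d\rho(u')\,ds. \]

By Proposition \ref{equi}, the inner integrand is uniformly bounded. It vanishes when $s$ is below a constant, since $h$ has a positive lower bound on the support of $w$. Suppose that $u'$ is interior to $\Lambda$ and that $\mu(h=e^s)=0$; this holds for almost all $(u',s)$. Then the inner integrand tends to $\mu(w\phi\,\mathbf 1_{h\le e^s})$. By dominated convergence, the limit is
\[ 2^{-r}\alpha(Y)\int_\RR e^{-s}\mu\big(w\phi\,\mathbf 1_{h\le e^s}\big)\,ds=2^{-r}\alpha(Y)\int_\Omega\frac{w\phi}h\,d\mu. \]

The map $Y_0(\ZZ_p)\to Y(\QQ_p)$ is onto, and its fibres are the orbits of $\TNS(\ZZ_p)$. The group $\TNS(\RR)$ has $2^r$ components. By \S\ref{heights} and \eqref{partition}, it follows that
\begin{equation}\label{fibrevol}
\pi_*\Big(\frac{\mu_p}{h_p}\Big|_{Y_0(\ZZ_p)}\Big)=\Big(1-\frac1p\Big)^r\omega_p,\qquad\pi_*\Big(\frac{w\mu_\infty}{h_\infty}\Big)=2^r\omega_\infty.
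\end{equation}
This gives the result.
\end{proof}

\section{Conclusion and interpretation of the constants}

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{geom}, $\Pic(\bar Y)$ is free of rank $r$ with trivial Galois action, and $\Lambda$ is the dual of its effective cone. So $\alpha(Y)$ is the usual cone constant, and $\beta(Y)=\Card H^1(\QQ,\Pic(\bar Y))=1$. The $L$-function of $\Pic(\bar Y)$ is $\zeta(s)^r$, so $\tau$ is the Tamagawa measure. Thus $C=\alpha(Y)\tau(Y(\Aff_\QQ))$ is the constant of \cite{Pe1,BT}.

Proposition \ref{sum} with $\phi=1$ gives the asymptotic formula, and with general $\phi$ it gives equidistribution. Every non-empty open subset of $Y(\Aff_\QQ)$ has positive measure for $\tau$, so it contains a rational point. \qed

\subsection{Proofs of the corollaries}

For $\gamma\in\Gamma$, put $I(\gamma)=\{i\mid\gamma\cdot D_i>0\}$ and $V_\gamma=\{x\mid\forall i\in I(\gamma),\ \partial_iF(x)=0\}$.

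\begin{lemma}\label{smooth}
If $\gamma\cdot Y>0$ and $Y-D_i$ is ample for each $i\notin I(\gamma)$, then $\codim V_\gamma\ge\iota(X)+1-r$.
\end{lemma}

\begin{proof}
The generators $v_i$ of the rays satisfy $\sum(\gamma\cdot D_i)v_i=0$. So those indexed by $I(\gamma)$ lie in no cone of the fan, and $|I(\gamma)|\ge\iota(X)$.

The set $V_\gamma\cap X_0$ is the preimage of a closed set $Z\subset X$, and $Z\subset Y$ by Euler's identity. Since $Y$ is smooth, the $N-|I(\gamma)|$ remaining derivatives have no common zero on $Z$. They are sections of ample bundles, so $\dim Z<N-|I(\gamma)|$. Hence $V_\gamma\cap X_0$ has codimension at least $|I(\gamma)|+1-r$. The complement of $X_0$ has codimension $\iota(X)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
The class $Y$ is big, so all partial degrees are positive. Fix $\gamma\in\Gamma$, and for $k\ge1$ let $I^{(k)}=\{i\mid\gamma\cdot D_i=k\}$. The positive weights of the factors of a monomial of $F$ form a partition $\bt$ of $\gamma\cdot Y$. Following \cite{M2}, we write accordingly $F=\sum_\bt F_\bt$. For a part $k$ of $\bt$, let $V_{\bt,k}$ be the cone on which $\partial_iF_\bt=0$ for all $i\in I^{(k)}$. The intersection of these cones lies in $V_\gamma$. By (a) and Lemma \ref{smooth},
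\begin{equation}\label{subadd}
\sum_{\bt,k}\codim V_{\bt,k}\ge\iota(X)+1-r\ge\tfrac92(r+6)2^\delta d^2.
\end{equation}

List the parts of $\bt$ as $k_1,\dots,k_j$, with $k_j=k$ and $j=|\bt|$. Put $\II=(I^{(k_1)},\dots,I^{(k_j)})$. The corresponding derivatives of $F$ have degree $0$ for $\gamma$, and they come only from $F_\bt$. So $\II$ is admissible. Now identify $h_l$ with $h_{l'}$ whenever $k_l=k_{l'}$. Then $\Phi_i$ becomes a non-zero multiple of $\partial_iF_\bt$, and (a) gives
\begin{equation}\label{partial}
n_\II(F)\ge\codim V_{\bt,k}.
\end{equation}

The sum of $2^{|\bt'|}$ over the partitions $\bt'$ of an integer $l$ is the coefficient of $z^l$ in $\prod_{k\ge1}(1-2z^k)^{-1}$. It is at most $2^l\prod_{k\ge2}(1-2^{1-k})^{-1}<\frac72\,2^l$. Removing the part $k$ from $\bt$, we get $\sum_{\bt,k}2^{|\bt|-1}<\frac72\,2^\delta$. The number of pairs $(\bt,k)$ is at most the number of compositions of $\gamma\cdot Y$, hence at most $2^{\delta-1}$. Therefore
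\[ \sum_{\bt,k}9(2^{|\bt|-1}+r-1)d^2<\tfrac92(r+6)2^\delta d^2. \]
By \eqref{subadd} and \eqref{partial}, one of the sequences $\II$ satisfies \eqref{hyp}.
\end{proof}

\begin{rem}\label{compare}
The conditions of \cite{M2} that involve a single grading provide, for each $\gamma$, a pair $(\bt,k)$ with $\codim V_{\bt,k}\ge60\,r\,2^dd^2$. By \eqref{partial}, they imply \eqref{hyp}. The conditions involving several gradings are not needed.
\end{rem}

\begin{proof}[Proof of Corollary \ref{corB}]
We have $\iota(X)=\min(\iota(X'),m+1)$, and $\Eff(X)$ is generated by $\deg y_0$ and $\Eff(X')$. So $\Gamma$ consists of the class $\gamma_0$ of a line in a fibre, and of the extremal classes of $X'$ extended by $0$ on $\deg y_0$. As the $A_i$ are big, the variables $y=(y_1,\dots,y_m)$ have positive weight for every $\gamma\in\Gamma$. The class $Y$ is big, so $j\ge1$ and $d\ge r$.

The part of $F$ of degree $j$ in $y$ is $F_j=F|_{y_0=0}$, and
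\[ \{\nabla_yF_j=0\}\cap\{y_0=\partial F/\partial y_0=0\}\subset V_{\gamma_0}. \]
By (a) and Lemma \ref{smooth},
\[ \codim\{\nabla_yF_j=0\}\ge\iota(X)-r-1\ge9(2^{j-1}+r-1)d^2. \]
By \eqref{diag}, one sequence satisfies \eqref{hyp} for all $\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{rankone}}

Here $r=1$, $U_0=\Aff^N$, and every $T_i$ equals $P=P_1$. Since $F$ is non-singular and $N>\max(d,9)$, the first two parts of Lemma \ref{geom} hold, and the third follows from them as before. Apart from this lemma, the proof of Theorem \ref{main} uses only the bound of Proposition \ref{weyl} with $A=3$. We verify that bound.

The Cauchy--Schwarz inequality in $y$ removes $G$. It gives
\[ |P^{-N}S(\alpha,\theta)|^2\ll\Big\langle w\Big(\frac xP,\frac yP\Big)\overline{w\Big(\frac{x'}P,\frac yP\Big)}\,e\big(\alpha\tilde F(x,x',y)+\theta_x\cdot(x-x')\big)\Big\rangle_{x,x',y}, \]
where $\tilde F=F'(x,y)-F'(x',y)$. The part of $\tilde F$ of degree $j$ in $y$ is $\tilde F_j=F_j(x,y)-F_j(x',y)$. As $j<d$, we have $F_j(0,y)=0$. Restricting to $x'=0$ and using (a), we get
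\[ \codim\{\nabla_y\tilde F_j=0\}\ge9\cdot2^jd^2=2^{j-1}\cdot18d^2. \]
By \eqref{diag}, Proposition \ref{weyl} applies to $\tilde F$ with $A=6$. Hence $S(\alpha,\theta)\ll P^NR(\alpha)^{-3}$, as required. \qed

\end{document}
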